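\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\MC}{\operatorname{mwc}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{A Short Proof that Crossing Number\\ is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabello proved that, unless $\mathrm{P}=\mathrm{NP}$, the crossing number of cubic graphs cannot be approximated within some constant $c_0>1$. We give a shorter proof. It uses one kind of gadget and no edge weights, and its lower bound rests on the fact that two curves in a disk with alternating endpoints must meet.
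\end{abstract}

\section{Introduction}

In a \DEF{drawing} of a graph, the vertices are distinct points of the plane and each edge is a polygonal arc that joins its two ends and avoids the other vertices. A \DEF{crossing} consists of two edges together with a point interior to both. We write $\CR(\D)$ for the number of crossings of a drawing $\D$, and the \DEF{crossing number} $\CR(G)$ is the least value of $\CR(\D)$ over the drawings of $G$. We consider the following problem.
\begin{quote}
\textsc{CrossingNumber}.\\
\emph{Given:} a simple graph.\\
\emph{Find:} a drawing of it with as few crossings as possible.
\end{quote}

NP-hardness goes back to Garey and Johnson~\cite{GJ}. It was established for \DEF{cubic} ($3$-regular) graphs by Hlin\v{e}n\'y~\cite{Hli}, with further proofs by Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS} and by Cabello and Mohar~\cite{CM}. For graphs of unrestricted degree, the reduction in~\cite{GJ} also transfers inapproximability from \textsc{LinearArrangement}; see~\cite{Cab}. That problem has no approximation scheme under an assumption stronger than $\mathrm{P}\ne\mathrm{NP}$~\cite{AMS}, and a recent preprint of Bonnet~\cite{Bon}, building on~\cite{OAI}, shows that every constant factor is NP-hard for it. These results are much deeper than anything used here, and the cubic reductions in~\cite{Hli,PSS} do not preserve approximation.

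Cabello~\cite{Cab} showed that \textsc{CrossingNumber} is NP-hard to approximate within some constant $c_0>1$, even for cubic graphs. He attaches an instance of three-terminal \textsc{MultiwayCut} to a planar frame on ten vertices. Large weights force the frame to be drawn without crossings, and Whitney's theorem determines its embedding. The weights are then expanded into parallel paths, with a rotation system carried along, and the vertices are replaced by grids. To recover a cut, a drawing is transformed back through these stages.

In this paper we prove the same theorem without a rigid frame. We merge the three terminals into one vertex and join it to one new vertex by $N$ triples of parallel edges. Each vertex is then replaced by a family of concentric cycles. In any drawing with few crossings, the edges that cross any one triple form a multiway cut, however the triples cross themselves or each other. So the drawing displays $N$ multiway cuts, and we take the smallest. The drawing is never modified, and there is no need for weights, uniqueness of embeddings, or crossing numbers with rotation systems.

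Several ingredients come from earlier work. The use of three-terminal \textsc{MultiwayCut}, with three regions so arranged that each cut edge pays a fixed large number of crossings, is Cabello's~\cite{Cab}. Replacing vertices by large cubic grids and finding an uncrossed row by counting is due to Pelsmajer et al.~\cite{PSS}; our gadget is a cylindrical form of their grid. Drawings in a disk with prescribed boundary order were studied in~\cite{CM}, and counting crossings along disjoint separating cycles is a familiar device, used for instance in~\cite{CM2}. The simplification comes from merging the terminals, so that their cyclic order does the work of the frame.

As for algorithms, Chuzhoy and Tan~\cite{CT} give a randomized approximation with ratio $n^{o(1)}\operatorname{poly}(\Delta)$ for graphs with $n$ vertices and maximum degree $\Delta$.

\section{Preliminaries}
\label{sec:prelim}

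\paragraph{Alternating curves.}
We use one standard consequence of the Jordan curve theorem~\cite[Section~4.1]{Diestel}. Let $C$ be a simple closed polygon, and take two polygonal curves whose four endpoints are distinct and alternate along $C$. If, apart from their endpoints, both curves lie on the same side of $C$, then they intersect. The curves need not be simple, since each contains an arc with the same endpoints.

\paragraph{Multiway cut.}
We start from the same problem as~\cite{Cab}.
\begin{quote}
\textsc{MultiwayCut}.\\
\emph{Given:} a connected graph $G$ and three \DEF{terminals} $T=\{t_1,t_2,t_3\}\subseteq V(G)$.\\
\emph{Find:} a smallest \DEF{multiway cut}, that is, a set of edges that meets every path between two distinct terminals.
\end{quote}
Let $\MC(G,T)\ge 1$ be the optimum. Dahlhaus et al.~\cite{DJPSY} showed that this problem is MAX SNP-hard. Hence, by~\cite{ALMSS}, there is a constant $c_M>1$ for which it has no polynomial-time $c_M$-approximation algorithm unless $\mathrm{P}=\mathrm{NP}$.

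We allow parallel edges in $G$, and assume that \emph{all degrees are at least $3$ and no two terminals are adjacent}. To achieve this, subdivide every edge once and then replace each edge by three parallel copies. This triples the optimum, and a multiway cut of the new graph yields one of the old graph with at most a third as many edges.

\paragraph{Notation.}
We put $m=|E(G)|$ and $[N]=\{1,\dots,N\}$. The index $i$ is read modulo~$3$.

\section{From Multiway Cut to Crossing Number}
\label{sec:reduction}

Fix an instance $(G,T)$ and a positive integer $N$, and let $K=2Nm$. Let $E_i$ be the set of edges at $t_i$. Form a loopless multigraph $H$ from $G$ by merging the three terminals into a vertex $p$, and adding a vertex $q$ joined to $p$ by three bundles of parallel edges $B_i=\{f_{i,j}: j\in[N]\}$, $i\in[3]$. Order the edges at $p$ cyclically in six consecutive blocks
\begin{equation}\label{eq:order}
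E_1,\ B_1,\ E_2,\ B_2,\ E_3,\ B_3 .
\end{equation}
At $q$ use the order induced by this one, and at every other vertex use any cyclic order.

Now replace each vertex $v$ of $H$ by a \DEF{web}; see Figure~\ref{fig:main}. If $e_1,\dots,e_d$ are the edges at $v$ in cyclic order, its web consists of $K$ disjoint cycles, called the \DEF{rings} of $v$,
\[
b^1_1\,b^1_2\cdots b^1_d
\qquad\text{and}\qquad
a^k_1\,b^k_1\,a^k_2\,b^k_2\cdots a^k_d\,b^k_d\quad(2\le k\le K),
\]
together with the edges $b^k_s a^{k+1}_s$ for $1\le k<K$ and $s\in[d]$. The $K$th ring is the \DEF{outer} ring, and $b^K_s$ is the \DEF{port} of $e_s$ at $v$. For each edge $e$ of $H$, join its two ports by an edge, the \DEF{link} of $e$. Call the resulting graph $\tilde H$. Since $d\ge3$ at every vertex, $\tilde H$ is simple and cubic, and it can be built in time polynomial in $m$ and $N$.

The path $b^1_s\,a^2_s\,b^2_s\cdots a^K_s\,b^K_s$ runs through all rings of $v$ to the port of $e_s$. The link of an edge $e$ and the two such paths that end at its ports form a path $S_e$, the \DEF{strand} of $e$. The strands are pairwise vertex-disjoint. Each ring of $v$ meets exactly the strands of the edges at $v$, and meets them in the chosen cyclic order.

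\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
  \foreach \r in {0.6,1.2,1.8} {\draw (0,0) circle (\r);}
  \foreach \t in {0,90,180,270}{
    \draw (\t:0.6)--(\t:1.2);
    \draw (\t+22:1.2)--(\t+22:1.8);
    \draw (\t+44:1.8)--(\t+44:2.6);
    \fill (\t:0.6) circle (2pt);
    \fill (\t:1.2) circle (2pt);
    \fill (\t+22:1.2) circle (2pt);
    \fill (\t+22:1.8) circle (2pt);
    \fill (\t+44:1.8) circle (2pt);
  }
  \draw[line width=1.8pt] (0:0.6)--(0:1.2) arc (0:22:1.2)
      --(22:1.8) arc (22:44:1.8)--(44:2.6);
  \node at (44:2.95) {$S_e$};
\end{scope}
\begin{scope}[xshift=7cm]
  \fill[gray!20] (0,0) circle (2.8);
  \fill[white] (0,0) circle (2);
  \foreach \c in {90,210,330}{
    \fill[white] (\c-2:1.95)--(\c-2:2.45) arc (\c-2:\c+28:2.45)
       --(\c+28:1.95)--cycle;
    \fill[gray!60] (\c+2:2)--(\c+2:2.3) arc (\c+2:\c+24:2.3)
       --(\c+24:2) arc (\c+24:\c+2:2);
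    \draw (\c-8:2) to[bend left=70] (\c+13:2);
    \draw (\c-18:2) to[bend left=70] (\c+6:2);
    \foreach \s in {52,60,68} {\draw (0,0)--(\c+\s:2);}
  }
  \draw (305:2) to[bend left=70] (350:2);
  \draw[dashed,thick] (110:2)--(230:2);
  \draw[dotted] (0,0) circle (2);
  \fill[gray!60] (0,0) circle (0.35);
  \node at (0,0) {$q$};
  \node at (270:2.4) {$p$};
  \node at (90:3.1) {$I_1$};  \node at (150:3.1) {$J_1$};
  \node at (210:3.1) {$I_2$}; \node at (270:3.1) {$J_2$};
  \node at (330:3.1) {$I_3$}; \node at (30:3.1) {$J_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: a web with $d=4$ and three rings, with part of one strand in bold. Right: the layout of Lemma~\ref{le:upper}. Webs are shaded, short chords are bent for legibility, and the dashed chord belongs to a cut edge.}
\label{fig:main}
\end{figure}

\begin{lemma}\label{le:upper}
$\CR(\tilde H)\le N\cdot\MC(G,T)+\binom m2$.
\end{lemma}

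\begin{proof}
Partition $V(G)$ into sets $V_1,V_2,V_3$ with $t_i\in V_i$ so that at most $\MC(G,T)$ edges join different parts. On a circle $\Gamma$ choose disjoint arcs $I_1,J_1,I_2,J_2,I_3,J_3$, in this order, such that each $I_i\cup J_i\cup I_{i+1}$ lies in an open half circle. Short arcs around the corners of an inscribed regular hexagon will do.

Place the ports of $p$ on $\Gamma$ in their cyclic order, those of $E_i$ on $I_i$ and those of $B_i$ on $J_i$. Give each nonterminal $v\in V_i$ its own subarc of $I_i$, free of other ports, and place the ports of $v$ there in order. A web is planar, with its ports in order along one face. We can therefore draw these webs without crossings outside $\Gamma$: the web of each nonterminal along its subarc, and the web of $p$ turned inside out around all of them. Draw the links of the edges of $G$ as chords of $\Gamma$. Finally, draw the web of $q$ in a small disk around the center that avoids these chords, and draw the links of the bundles radially. This is possible because the orders at $p$ and $q$ agree.

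Only links cross. Two chords cross at most once, and two radial links do not cross. A chord with both ends on $I_i$ crosses no radial link, while a chord from $I_i$ to $I_{i+1}$ crosses exactly the $N$ links of $B_i$. There are at most $\MC(G,T)$ chords of the second kind.
\end{proof}

\begin{lemma}\label{le:lower}
Given a drawing $\D$ of $\tilde H$, one can find in polynomial time a multiway cut of $(G,T)$ with at most $\CR(\D)/N$ edges.
\end{lemma}

\begin{proof}
If $\CR(\D)\ge Nm$, return $E(G)$. So assume that $\CR(\D)<Nm$. For $j\in[N]$ let
\[
F_j=\{e\in E(G): S_e \text{ crosses the strand of } f_{1,j},\ f_{2,j} \text{ or } f_{3,j}\}.
\]
As the strands are disjoint, $\sum_j|F_j|\le\CR(\D)$. We return the smallest $F_j$, and it remains to show that every $F_j$ is a multiway cut.

A crossing involves at most two rings, so at most $K-2$ rings have a crossed edge. Hence every vertex $v$ of $H$ has a ring $R_v$, other than its outer ring, with no crossed edge. In particular, $R_p$ is drawn as a simple closed polygon.

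Fix $j$ and a path $W$ in $G$ from a terminal $t_i$ to another terminal. We must find an edge of $W$ in $F_j$, and we may assume that no inner vertex of $W$ is a terminal. In $H$, the path $W$ becomes a cycle through $p$. The edges $f_{i-1,j}$ and $f_{i,j}$ form a second cycle, of length two. These cycles share only $p$, and by~\eqref{eq:order} their four edges at $p$ alternate.

Trace each cycle in $\tilde H$, starting and ending on $R_p$: for an edge $e=uv$ follow $S_e$ from $R_u$ to $R_v$, and at a vertex $v\ne p$ follow $R_v$ to the next strand. We get two vertex-disjoint paths $\alpha$ and $\beta$ that meet $R_p$ only at their ends, and these ends alternate along $R_p$. Both paths visit the outer ring of $p$. Since $R_p$ is uncrossed, the interiors of $\alpha$ and $\beta$ are therefore drawn on the same side of $R_p$ as that outer ring. By the fact on alternating curves, an edge of $\alpha$ crosses an edge of $\beta$. Neither edge lies on one of the uncrossed rings $R_v$. So the strand of an edge of $W$ crosses the strand of $f_{i-1,j}$ or $f_{i,j}$, and this edge of $W$ is in $F_j$.
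\end{proof}

\begin{theorem}[Cabello~\cite{Cab}]\label{thm:main}
For some constant $c_0>1$, \textsc{CrossingNumber} on cubic graphs has no polynomial-time $c_0$-approximation algorithm unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Fix any $c_0$ with $1<c_0<c_M$, and a positive integer $r$ with $c_0(1+1/r)\le c_M$. Suppose that such an algorithm exists. Given $(G,T)$, build $\tilde H$ with $N=rm^2$, run the algorithm to get a drawing $\D$, and apply Lemma~\ref{le:lower}. This takes polynomial time. By Lemma~\ref{le:upper}, the resulting multiway cut has size at most
\[
\frac{\CR(\D)}{N}\ \le\ c_0\,\frac{\CR(\tilde H)}{N}\ \le\ c_0\Bigl(\MC(G,T)+\frac1r\Bigr)\ \le\ c_M\cdot\MC(G,T).
\]
We have a $c_M$-approximation algorithm for \textsc{MultiwayCut}, so $\mathrm{P}=\mathrm{NP}$.
\end{proof}

The minor crossing number of a graph~\cite{BFM} is the least crossing number of a graph containing it as a minor. A model of a cubic graph as a minor contains a subdivision of that graph, so the two minimization problems coincide on cubic graphs~\cite{Hli}. As in~\cite{Cab}, this gives the following.

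\begin{corollary}
Theorem~\ref{thm:main} also holds for the minor crossing number.
\end{corollary}

\section{Conclusions}

For $N=m^2$ the two lemmas give $\MC(G,T)=\lfloor\CR(\tilde H)/N\rfloor$. So they also prove that computing the crossing number of a cubic graph is NP-hard, using only the NP-hardness of \textsc{MultiwayCut}. Moreover, the proof of Lemma~\ref{le:lower} looks only at which pairs of edges cross. Theorem~\ref{thm:main} thus holds as well for the pair crossing number, where each such pair is counted once.

Our constant is the same as in~\cite{Cab}: any $c_0<c_M$ works. Since \textsc{MultiwayCut} can be approximated within a constant factor~\cite{DJPSY}, this reduction cannot exclude all constant factors for cubic graphs.

\begin{thebibliography}{99}
\small

\bibitem{AMS}
C.~Amb\"uhl, M.~Mastrolilli, and O.~Svensson.
Inapproximability results for maximum edge biclique, minimum linear arrangement, and sparsest cut.
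\emph{SIAM J. Comput.}, 40(2):567--596, 2011.

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem{BFM}
D.~Bokal, G.~Fijav\v{z}, and B.~Mohar.
The minor crossing number.
\emph{SIAM J. Discrete Math.}, 20(2):344--356, 2006.

\bibitem{Bon}
\'E.~Bonnet.
Constant-factor hardness of treewidth and related parameters.
arXiv:2612.04558, 2026.

\bibitem{Cab}
S.~Cabello.
Hardness of approximation for crossing number.
\emph{Discrete Comput. Geom.}, 49(2):348--358, 2013. arXiv:1204.0660.

\bibitem{CM2}
S.~Cabello and B.~Mohar.
Crossing number and weighted crossing number of near-planar graphs.
\emph{Algorithmica}, 60(3):484--504, 2011.

\bibitem{CM}
S.~Cabello and B.~Mohar.
Adding one edge to planar graphs makes crossing number and 1-planarity hard.
\emph{SIAM J. Comput.}, 42(5):1803--1829, 2013.

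\bibitem{CT}
J.~Chuzhoy and Z.~Tan.
A subpolynomial approximation algorithm for graph crossing number in low-degree graphs.
In \emph{Proc. STOC}, 2022. arXiv:2202.06827.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
Crossing number is NP-complete.
\emph{SIAM J. Algebraic Discrete Methods}, 4(3):312--316, 1983.

\bibitem{Hli}
P.~Hlin\v{e}n\'y.
Crossing number is hard for cubic graphs.
\emph{J. Combin. Theory Ser. B}, 96(4):455--471, 2006.

\bibitem{OAI}
OpenAI.
Constant-factor hardness of uniform sparsest cut.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PSS}
M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}.
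Crossing numbers of graphs with rotation systems.
\emph{Algorithmica}, 60(3):679--702, 2011.

\end{thebibliography}

\end{document}
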